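\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Continuous geodesic motions \\ of negatively curved and flat three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A unit vector field $V$ on a complete Riemannian manifold is a geodesic motion
if the particles $t\mapsto \exp_p(tV(p))$ never collide. Allout, Boukholkhal,
Messaci and Zeghib asked for a characterization of these fields, and proved
that closed hyperbolic three-manifolds carry no smooth ones. We show that on a
three-manifold of finite volume and pinched negative curvature, every
continuous geodesic motion is the flow along a foliation by geodesics. It
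follows that closed hyperbolic three-manifolds have no continuous geodesic
motions, and that closed three-manifolds of variable negative curvature have
none of class $C^1$. We also find all the continuous geodesic motions of the
closed flat three-manifolds.

The proofs are topological. They rest on the fact that the forward and backward
Gauss maps of a geodesic motion are, locally, uniform limits of maps into graphs.
\end{abstract}

\section{Introduction}

\subsection{Geodesic motions}

Let $N$ be a complete connected Riemannian manifold. A continuous unit vector
field $V$ on $N$ is called a \emph{geodesic motion} if the map
\[
F_t:N\rightarrow N,\qquad F_t(p)=\exp_p(tV(p)),
\]
is injective for every $t\in\R$. Two trajectories may pass through the same
point, provided that they do so at different times. The motion is
\emph{stationary} if each trajectory $t\mapsto F_t(p)$ is an integral curve of
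$V$. In that case the trajectories are the leaves of a continuous foliation of
$N$ by oriented geodesics, and every such foliation gives a stationary motion.

This notion was introduced by Allout, Boukholkhal, Messaci and Zeghib in
\cite{ABMZ}. They observe that geodesic motions correspond to foliations of the
spacetime $(N\times\R,g-dt^2)$ by lightlike geodesics, and also to eternal unit
speed solutions of the pressureless Euler equation. Their Question 1.1 asks for
a characterization of all the geodesic motions of a given manifold. They prove
that the continuous ones on $\R^2$ are constant, and that non-stationary ones
exist on round spheres, on hyperbolic space and on a flat three-torus. They also
prove that a closed hyperbolic three-manifold has no smooth geodesic motion
\cite[Theorem 1.6]{ABMZ}. To do so, they compute the eigenvalues of $\nabla V$
and differentiate once more, using the form of the curvature tensor, to see that
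the motion is stationary. Thus both the regularity of $V$ and the constancy of
the curvature enter in their argument.

We remove both hypotheses. On a three-manifold of finite volume and pinched
negative curvature, the continuous geodesic motions are exactly the continuous
geodesic foliations (Theorem \ref{main}). In Lorentzian terms, every continuous
foliation of $N\times\R$ by lightlike geodesics is invariant under time
translations. We deduce that a closed hyperbolic three-manifold has no
continuous geodesic motion, and that a closed three-manifold of variable
negative curvature has none of class $C^1$ (Theorem \ref{none}). We also answer
the question for closed flat three-manifolds, where every continuous geodesic
motion translates rigidly each member of a family of parallel planes (Theorem
\ref{flat}).

Our results are limited to dimension three, and we do not treat general metrics
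of nonpositive curvature. Neither do we study which metrics of variable
curvature admit merely continuous geodesic foliations.

\subsection{Families of geodesics and their Gauss maps}

Since the work of Gluck and Warner on great circle fibrations \cite{GW}, it has
been usual to study a family of geodesics as a subset of the space of all the
oriented geodesics. In negative curvature a geodesic is given by its two
endpoints at infinity, and so the family is described by two Gauss maps. Zeghib
proved in \cite{Zeghib93} that a closed hyperbolic three-manifold has no
continuous foliation by geodesics, and he studied differentiable invariant
submanifolds of Anosov flows in \cite{Zeghib95}. The fibers of the Gauss maps of
quasigeodesic flows are central in the work of Calegari \cite{Calegari} and
Frankel \cite{Frankel}. All these articles deal with a flow or a foliation,
which is precisely what we lack at the outset.

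We follow the plan of \cite{ABMZ}, which is to prove first that the motion is
stationary, but we get there by other means. If a Gauss map covered a disc in a
topologically stable way, then a surface made of particles would spread along a
horosphere and would eventually cross itself. So each Gauss map is close to a
map into a graph. Locally, the graph of $V$ is then close to a three dimensional
cycle in a product of two graphs and a line, and such a cycle is constant along
the line.

\section{Preliminaries}

Let $X$ be the universal cover of $N$. We keep the names $V$ and $F_t$ for the
lifts to $X$. Since $F_t$ commutes with the deck transformations, which act
freely, it is injective on $N$ if and only if it is injective on $X$. We denote
by $\pi:T^1X\rightarrow X$ the foot point projection and by $g_t$ the geodesic
flow.

Suppose that $X$ has dimension three and curvature $-b^2\leq K\leq-a^2<0$. Its
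boundary at infinity $X(\infty)$ is a two-sphere. For $v\in T^1X$, let
$v^{\pm}\in X(\infty)$ be the forward and backward endpoints of the geodesic
with initial velocity $v$. Let $\tau(v)$ be the signed distance to $\pi v$ from
the point of that geodesic which is closest to a fixed origin. The map
\begin{equation}
v\mapsto(v^-,v^+,\tau(v)) \label{hopf}
\end{equation}
is a homeomorphism from $T^1X$ onto
$\{(\xi,\eta,s):\xi\neq\eta\}\subset X(\infty)^2\times\R$, and it turns $g_t$
into the translation by $t$ in the last coordinate. The \emph{Gauss maps} of $V$
are the continuous maps
\[
\varphi^{\pm}:X\rightarrow X(\infty),\qquad \varphi^{\pm}(p)=V(p)^{\pm}.
\]

Let $H(v)$ be the horosphere through $\pi v$ centered at $v^-$. For
$\eta\neq v^-$, let $u_v(\eta)$ be the velocity of the geodesic from $v^-$ to
$\eta$ at the point where it crosses $H(v)$. We will use the following standard
facts \cite{EO,HI}.

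\begin{enumerate}
\item[(G1)] The vector $u_v(\eta)$ depends continuously on $(v,\eta)$, and
$u_v(v^+)=v$. For each $t$, the map $\eta\mapsto\pi g_tu_v(\eta)$ is a
homeomorphism from $X(\infty)\setminus\{v^-\}$ onto $H(g_tv)$.

\item[(G2)] If $v^+=w^+$, then $d(\pi g_tv,\pi g_tw)$ is a nonincreasing
function of $t$.

\item[(G3)] Horospheres are complete $C^2$ surfaces with principal curvatures in
$[a,b]$. For $t\geq0$, the projection $H(g_tv)\rightarrow H(v)$ along the normal
geodesics multiplies lengths by at most $e^{-at}$.
\end{enumerate}

We also need a theorem of Eberlein \cite{Eberlein}: if $N$ has pinched negative
curvature and every unit vector is nonwandering, then the geodesic flow of $N$
is topologically mixing. That is, given nonempty open sets
$\mathcal{O},\mathcal{U}\subset T^1N$, we have
$g_t\mathcal{O}\cap\mathcal{U}\neq\emptyset$ for all large $t$. By Poincar\'e
recurrence, this applies when $N$ has finite volume.

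Next we recall a classical notion of dimension theory, due to Alexandroff (see
\cite{HW}). By a disc we mean a space homeomorphic to the closed unit disc of
$\R^2$.

\begin{definition}
A continuous map $\psi$ from a compact metric space $D$ to a disc $\sigma$ is
\emph{essential} if its restriction
$\psi^{-1}(\partial\sigma)\rightarrow\partial\sigma$ has no continuous extension
$D\rightarrow\partial\sigma$. A continuous map $\varphi$ from a compact metric
space to a surface is \emph{essential over} a disc $\sigma$ of that surface if
$\varphi:\varphi^{-1}(\sigma)\rightarrow\sigma$ is essential. We call $\varphi$
\emph{thin} if it is essential over no disc.
\end{definition}

A disc minus an interior point retracts onto its boundary, so essential maps
are onto. The restriction of a thin map to a closed subset is thin. We will use
two more properties.

\begin{enumerate}
\item[(E1)] If $\varphi$ is essential over $\sigma$, then it is essential over
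every disc $\sigma'\subset\sigma$. Otherwise, we could replace $\varphi$ on
$\varphi^{-1}(\sigma')$ by an extension with values in $\partial\sigma'$, and
then retract onto $\partial\sigma$ from an interior point of $\sigma'$.

\item[(E2)] If $\varphi$ is thin and the surface is divided, in a locally finite
way, into squares or triangles of diameter at most $h$, then $\varphi$ is at
distance at most $h$ from a continuous map into the $1$-skeleton. Indeed, it
suffices to choose an extension with values in $\partial\sigma$ over each
$2$-cell $\sigma$. These extensions agree with $\varphi$ on the overlaps.
\end{enumerate}

Collisions will be produced by the following lemma. In it, $\Vert\cdot\Vert$ is
the maximum norm, and $S_1,S_2$ are the squares
\[
S_1=\{0\}\times[-2,2]\times[-2,2],\qquad S_2=[-2,2]\times\{0\}\times[-2,2].
\]

\begin{lemma}\label{cross}
For $i=1,2$, let $\psi_i:D_i\rightarrow S_i$ be essential and let
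$f_i:D_i\rightarrow\R^3$ be a continuous map with
$\Vert f_i-\psi_i\Vert\leq\frac12$. Then $f_1(D_1)$ meets $f_2(D_2)$.
\end{lemma}

\begin{proof}
Let $R=[-2,2]\times\{0\}\times[-\frac14,\frac14]$ and $D=\psi_2^{-1}(R)$, and
let $D^{\pm}$ be the preimages of the sides $x_1=\pm2$ of $R$. We claim that
some connected set $C\subset D$ meets both $D^+$ and $D^-$. If not, the compact
space $D$ is the disjoint union of two closed sets, one missing $D^+$ and the
other missing $D^-$. On each of them, compose $\psi_2$ with a retraction of $R$
onto the three remaining sides. This shows that $\psi_2$ is not essential over
$R$, contrary to (E1).

The connected set $f_2(C)$ lies in the tube $T=\{|x_2|<1,\ |x_3|<1\}$, and it
contains a point with $x_1\leq-\frac32$ and a point with $x_1\geq\frac32$.
Suppose that it misses $f_1(D_1)$. Then these two points are joined by a
polygonal path in the open set $T\setminus f_1(D_1)$. Close this path by going
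from each endpoint in the $x_2$ direction up to the plane $x_2=10$, and adding a
segment in that plane. The resulting loop $\alpha$ misses $f_1(D_1)$ and the
closed $\frac12$-neighborhood of $\partial S_1$. Its linking number with
$\partial S_1$ is $\pm1$, as one sees by straightening the path inside $T$.

The linking number with $\alpha$ is an integral cohomology class of degree one
of $\R^3\setminus\alpha$. Hence there is a continuous map
$\theta:\R^3\setminus\alpha\rightarrow\partial S_1$ whose restriction to
$\partial S_1$ is homotopic to the identity. On $\psi_1^{-1}(\partial S_1)$ we
have
\[
\psi_1\simeq\theta\circ\psi_1\simeq\theta\circ f_1,
\]
where the second homotopy comes from the linear one between $\psi_1$ and $f_1$.
The last map is defined on all of $D_1$. By Borsuk's homotopy extension theorem
the first one also extends to a map $D_1\rightarrow\partial S_1$, which is a
contradiction.
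\end{proof}

\section{Geodesic motions in negative curvature}

In this section we characterize the continuous geodesic motions in pinched
negative curvature, and we obtain the nonexistence results.

\begin{theorem}\label{main}
Let $N$ be a complete three dimensional Riemannian manifold with
$-b^2\leq K\leq-a^2<0$. Suppose that $N$ has finite volume or, more generally,
that every unit vector is nonwandering for the geodesic flow. For a continuous
unit vector field $V$ on $N$, the following are equivalent.

\begin{enumerate}
\item[\emph{(a)}] $V$ is a geodesic motion.

\item[\emph{(b)}] $V(F_t(p))=g_tV(p)$ for all $p$ and $t$. That is, $V$ is
tangent to a continuous foliation of $N$ by oriented geodesics.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first one contains all the dynamics.

\begin{lemma}\label{gauss}
Let $N$ be as in Theorem \ref{main} and let $V$ be a geodesic motion on $N$.
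Then every $p\in X$ is the center of a closed ball on which $\varphi^+$ and
$\varphi^-$ are thin.
\end{lemma}

\begin{proof}
Since $-V$ is also a geodesic motion, it suffices to consider $\varphi^+$.

We begin by fixing the place where the collision will occur. Choose $o\in N$ and
an orthonormal basis $e_1,e_2,e_3$ of $T_oN$, which identifies $T_oN$ with
$\R^3$. For small $r>0$, consider the chart $\kappa=r^{-1}\exp_o^{-1}$ on the
ball of radius $10r$ about $o$. We also write $\kappa$ for its composition with
the covering map. On each lift of the ball, $\kappa$ is $r^{-1}$-Lipschitz,
because $K\leq0$. By (G3), the Euclidean principal curvatures of horospheres in
this chart are $O(r)$. So we can fix $r$, and open neighborhoods $\mathcal{U}_i$
of $e_i$ in $T^1N$ for $i=1,2$, with the following property.

\begin{enumerate}
\item[($*$)] If $w\in T^1X$ projects into $\mathcal{U}_i$, then $H(w)$ contains
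a disc $\Delta\ni\pi w$, of intrinsic diameter at most $1$, which $\kappa$ maps
homeomorphically onto the graph over $S_i$ of a function of absolute value at
most $\frac14$.
\end{enumerate}

By (G1), there is a relatively compact open neighborhood $\mathcal{W}$ of $V(p)$
in $T^1X$ such that
\begin{equation}
w^+\neq v^-\quad\text{and}\quad d\left(\pi w,\pi u_v(w^+)\right)<r/4
\qquad\text{for all }v,w\in\mathcal{W}. \label{close}
\end{equation}
Let $B$ be a closed ball centered at $p$ which projects injectively to $N$ and
satisfies $V(B)\subset\mathcal{W}$.

Suppose that $\varphi^+|_B$ is essential over a disc $\sigma$. Take disjoint
discs $\sigma_1,\sigma_2\subset\sigma$, and nonempty open sets $O_i$ whose
closures lie in the interior of $\sigma_i$. The open sets
\[
\mathcal{O}_i=\{v\in\mathcal{W}:v^+\in O_i\}
\]
are not empty, since $\sigma\subset\varphi^+(B)$. By mixing, for every large $t$
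there are $v_1\in\mathcal{O}_1$ and $v_2\in\mathcal{O}_2$ such that $g_tv_i$
projects into $\mathcal{U}_i$. Let $\Delta_i\subset H(g_tv_i)$ be given by
($*$), and put
\[
\sigma_i'=\{\eta:\pi g_tu_{v_i}(\eta)\in\Delta_i\}.
\]
By (G1), this is a disc. By (G3), for $\eta\in\sigma_i'$ the geodesic from
$v_i^-$ to $\eta$ passes within distance $e^{-at}$ of $\pi v_i$. The forward
endpoint of the geodesic from $v^-$ through $x$ is a continuous function of
$(v,x)$, and $\mathcal{W}$ is relatively compact. Hence $\eta$ is uniformly
close to $v_i^+\in O_i$ when $t$ is large. We fix $t>0$ so large that
$\sigma_i'\subset\sigma_i$ for $i=1,2$.

Let $D_i=B\cap(\varphi^+)^{-1}(\sigma_i')$. For $q\in D_i$ put
\[
y_i(q)=\pi g_tu_{v_i}(\varphi^+(q))\in\Delta_i,
\]
and let $\psi_i(q)$ be the orthogonal projection of $\kappa(y_i(q))$ to $S_i$.
The map $\psi_i$ is the composition of $\varphi^+$ with a homeomorphism
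$\sigma_i'\rightarrow S_i$, so it is essential by (E1). The vectors $V(q)$ and
$u_{v_i}(\varphi^+(q))$ have the same forward endpoint. Thus (\ref{close}) and
(G2) give $d(F_t(q),y_i(q))<r/4$. Consequently $f_i=\kappa\circ F_t$ is defined
on $D_i$, and
\[
\Vert f_i-\psi_i\Vert\leq\tfrac14+\tfrac14.
\]
By Lemma \ref{cross}, there are $q_i\in D_i$ such that $F_t(q_1)$ and $F_t(q_2)$
have the same image in $N$. Now $q_1\neq q_2$, because $\sigma_1$ and $\sigma_2$
are disjoint, and $B$ projects injectively to $N$. This contradicts the
injectivity of $F_t$ on $N$.
\end{proof}

\begin{lemma}\label{segment}
Let $B$ be the closed unit ball of $\R^3$ and let
$\iota=(\alpha,\beta,\tau):B\rightarrow\R^2\times\R^2\times\R$ be continuous and
injective, with $\iota(0)=0$. If $\alpha$ and $\beta$ are thin, then there is
$\varepsilon>0$ such that $(0,0,s)\in\iota(B)$ whenever $|s|\leq\varepsilon$.
\end{lemma}

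\begin{proof}
We use the maximum norm on $\R^2$ and $\R^5$, and homology with coefficients in
$\Z/2$. Choose $\varepsilon>0$ such that $\iota(\partial B)$ misses
$[-3\varepsilon,3\varepsilon]^5$. Suppose that $(0,0,s)\notin\iota(B)$ for some
$s$ with $|s|\leq\varepsilon$, and take $\delta\in(0,\varepsilon)$ such that
\begin{equation}
\iota(B)\cap\left([-3\delta,3\delta]^4\times[s-3\delta,s+3\delta]\right)
=\emptyset. \label{hole}
\end{equation}

For $0<h<\delta/2$, let $G\subset\R^2$ be the $1$-skeleton of the square grid of
mesh $h$. By (E2), there is a continuous map
\[
\iota_h:B\rightarrow Y=G\times G\times\R\qquad\text{with}\qquad
\Vert\iota_h-\iota\Vert\leq h.
\]
Subdividing $\R$ at the points of $h\Z$, we regard $Y$ as a three dimensional
cubical complex. Let $A$ and $A_0$ be the unions of the closed cells of $Y$
which meet $\iota_h(B)$ and $\iota_h(\partial B)$, respectively. They lie within
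distance $2h$ of $\iota(B)$ and $\iota(\partial B)$, respectively. In
particular, $A_0$ misses $[-2\varepsilon,2\varepsilon]^5$. The class
$(\iota_h)_*[B]\in H_3(A,A_0)$ is represented by a set $z$ of $3$-cells of $A$
whose boundary modulo $2$ lies in $A_0$.

We claim that no cell of $z$ meets $W=[-\delta,\delta]^5$. Suppose that
$e\times e'\times e''$ is such a cell. We move from it, along the column
$e\times e'\times\R$, to a cell that meets the level $s$. All the cells that we
visit lie in $[-2\delta,2\delta]^4\times[-2\varepsilon,2\varepsilon]$, and so
they miss $A_0$. Each square $e\times e'\times\{jh\}$ is a face of exactly two
$3$-cells of $Y$, namely the ones above and below it in the column. Hence all
the visited cells belong to $z$. The last one is then a $3$-cell of $A$, and so
it meets $\iota_h(B)$. But it is contained in
$[-2\delta,2\delta]^4\times[s-h,s+h]$. This contradicts (\ref{hole}) and proves
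the claim.

By the Tietze extension theorem, there is a continuous map
$\rho:\R^5\rightarrow B$ with $\rho\circ\iota=\mathrm{id}$. It does not vanish
on the compact set $\iota(B)\setminus\operatorname{int}W$. So, if $h$ is small,
it does not vanish at any point outside $W$ which is within distance $2h$ of
$\iota(B)$. Thus $\rho$ maps $A_0$ and all the cells of $z$ into
$B\setminus\{0\}$, and therefore
\[
(\rho\circ\iota_h)_*[B]=0\quad\text{in }H_3(B,B\setminus\{0\}).
\]
On the other hand, $\rho\circ\iota_h$ converges uniformly to the identity as
$h\rightarrow0$. So this class is the generator when $h$ is small, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b)\thinspace$\Rightarrow$\thinspace(a) In this case $F_t$ is a flow, and
$F_{-t}$ is the inverse of $F_t$.

\medskip

\noindent(a)\thinspace$\Rightarrow$\thinspace(b) Let $p\in X$. By Lemma
\ref{gauss}, both Gauss maps are thin on a closed ball $B$ centered at $p$. We
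may shrink $B$ so that each of the sets $\varphi^{\pm}(B)$ lies in a chart of
$X(\infty)$ homeomorphic to $\R^2$. By (\ref{hopf}), the map
$(\varphi^-,\varphi^+,\tau\circ V)$ is continuous and injective on $B$. Lemma
\ref{segment} now shows that $g_sV(p)\in V(B)$ for all $s$ near $0$.

As this holds for every $p$, the set $\{t\in\R:g_tV(p)\in V(X)\}$ is open. It is
also closed, since $V(X)$ is closed in $T^1X$, and it contains $0$. Hence
$g_tV(p)\in V(X)$ for all $t$. The foot point of this vector is $F_t(p)$, and
(b) follows.
\end{proof}

\begin{remark}
Some recurrence hypothesis is needed in Theorem \ref{main}, since hyperbolic
space itself has non-stationary geodesic motions \cite{ABMZ}.
\end{remark}

For the next theorem we use two known results. The first is that a closed
hyperbolic three-manifold has no continuous foliation by geodesics
\cite{Zeghib93}. The second is due to Barbot and Fenley
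\cite{Barbot,Fenley94,Fenley98}: for an Anosov flow on a closed three-manifold,
either its lift to a finite cover is orbit equivalent to the suspension of an
Anosov automorphism of the torus, or some nontrivial deck transformation
preserves each of two distinct orbits in the universal cover. Once the motion is
known to be stationary, part (b) below belongs to the circle of ideas of
\cite{Zeghib95}; we include a short argument.

\begin{theorem}\label{none}
Let $N$ be a closed three dimensional Riemannian manifold of negative curvature.

\begin{enumerate}
\item[\emph{(a)}] If the curvature is constant, then $N$ has no continuous
geodesic motion.

\item[\emph{(b)}] In any case, $N$ has no geodesic motion of class $C^1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This follows from Theorem \ref{main} and \cite{Zeghib93}.

\medskip

\noindent(b) Let $V$ be a geodesic motion of class $C^1$. By Theorem \ref{main},
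$\Lambda=V(N)$ is a compact $C^1$ submanifold of $T^1N$ which is invariant under
$g_t$. Let $E^s$ and $E^u$ be the strong stable and unstable bundles of the
geodesic flow. Then $E=T\Lambda\cap(E^s\oplus E^u)$ is a continuous invariant
plane field on $\Lambda$, transverse to the flow.

The set of those $v\in\Lambda$ with $E_v\cap E^s_v=0$ is open. At such a point
$E_v$ projects isomorphically onto $E_v^u$, so the Jacobian of $g_t|_\Lambda$ at
$v$ tends to infinity as $t\rightarrow+\infty$. The integral of this Jacobian is
the volume of $\Lambda$, for every $t$. By Fatou's lemma, the open set above is
empty. Reversing time, we also get $E_v\cap E_v^u\neq0$ for all $v$. Hence
$E=(E\cap E^s)\oplus(E\cap E^u)$, and the flow of $V$ is Anosov.

By Preissmann's theorem, $\pi_1(N)$ does not contain $\Z^2$. So no finite cover
of $N$ is a torus bundle over the circle, and some nontrivial deck
transformation must preserve two distinct orbits in $X$. These orbits are
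disjoint geodesics, and the transformation translates both of them. This is
impossible in negative curvature.
\end{proof}

\section{Geodesic motions of closed flat three-manifolds}

By Bieberbach's theorem, a geodesic motion of a closed flat three-manifold lifts
to a geodesic motion $V:\R^3\rightarrow S^2$ which is periodic with respect to a
lattice $L$. The motions of the quotient are those among these which are
invariant under the whole deck group. We denote by $L^*$ the dual lattice. Now
$F_t(x)=x+tV(x)$, and the absence of collisions means that
\begin{equation}
x-y\notin L+\R\,(V(y)-V(x))\qquad\text{whenever }V(x)\neq V(y). \label{free}
\end{equation}
The non-stationary example $\frac{1}{\sqrt2}(\cos x_3,\sin x_3,1)$ is given in
\cite{ABMZ}. The next theorem shows that all the examples are of this kind.

\begin{theorem}\label{flat}
A continuous $L$-periodic unit vector field $V$ on $\R^3$ is a geodesic motion
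if and only if there is a nonzero $k\in L^*$ such that $\langle V,k\rangle$ is
constant and $V(x)$ depends only on $\langle x,k\rangle$. In this case, the
motion is stationary if and only if $V$ is constant or $\langle V,k\rangle=0$.
\end{theorem}

Here $V$ itself plays the role of the Gauss map. We show first that many of its
level sets separate the space.

\begin{lemma}\label{walls}
Let $V$ be an $L$-periodic geodesic motion, let $p,q\in\R^3$, and let
$0<s<|V(p)-V(q)|$. Then there are $v_s\in S^2$, with $|v_s-V(p)|=s$, and a
closed connected set $C_s\subset V^{-1}(v_s)$ such that $p$ and $q$ lie in
different components of $\R^3\setminus C_s$, and $C_s$ is contained in the
boundary of both components.
\end{lemma}

\begin{proof}
We claim that $V$ is thin on every closed ball $B$. Suppose that $V|_B$ is
essential over a disc $\sigma$, and let $\eta_1$ be an interior point of
$\sigma$. Lattice directions are dense, so there is another interior point
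$\eta_2\neq\pm\eta_1$ such that $u=\eta_1-\eta_2$ is parallel to a vector of
$L$. The spheres $S^2$ and $S^2+u$ meet transversally at $\eta_1$. Hence there
is a smooth chart $\kappa$ of $\R^3$ about $\eta_1$, whose image contains
$[-3,3]^3$, such that
\[
\kappa^{-1}(S_1)=\sigma_1,\qquad \kappa^{-1}(S_2)=\sigma_2+u,
\]
where $\sigma_1,\sigma_2\subset\sigma$ are disjoint discs. Let
$D_i=B\cap V^{-1}(\sigma_i)$. By (E1), the maps $\psi_1=\kappa\circ V$ on $D_1$
and $\psi_2=\kappa\circ(V+u)$ on $D_2$ are essential. For large $t$ with
$tu\in L$, put
\begin{align*}
f_1(x)&=\kappa\left(F_t(x)/t\right)=\kappa\left(V(x)+x/t\right),\\
f_2(x)&=\kappa\left(F_t(x+tu)/t\right)=\kappa\left(V(x)+u+x/t\right).
\end{align*}
Then $f_i$ is uniformly close to $\psi_i$ on $D_i$. By Lemma \ref{cross}, there
are $q_i\in D_i$ with $F_t(q_1)=F_t(q_2+tu)$. Since $V(q_1)\neq V(q_2+tu)$, this
is a collision, and the claim is proved.

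Let $B_j$ be the closed ball of radius $j$ about the origin. By (E2), $V|_{B_j}$
is within distance $1/j$ of a continuous map $V_j$ into a connected graph
$G_j\subset S^2$. Lift $V_j$ to the universal covering tree of $G_j$. For large
$j$, the arc of the tree which joins the images of $p$ and $q$ contains a point
whose projection $w_j$ satisfies $|w_j-V(p)|=s$. Every path from $p$ to $q$ in
$B_j$ then meets $V_j^{-1}(w_j)$. Let $v_s$ be a cluster point of the sequence
$w_j$. By compactness, every path from $p$ to $q$ in $\R^3$ meets
$Z=V^{-1}(v_s)$. Note that $p,q\notin Z$.

Let $\Omega_0$ be the component of $\R^3\setminus Z$ containing $p$, let
$\Omega_1$ be the component of $\R^3\setminus\overline{\Omega_0}$ containing
$q$, and put $C_s=\partial\Omega_1\subset\partial\Omega_0\subset Z$. The closed
connected sets $\overline{\Omega_1}$ and $\R^3\setminus\Omega_1$ cover $\R^3$,
and their intersection is $C_s$. Since $\R^3$ is unicoherent, $C_s$ is
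connected. The remaining assertions are clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Suppose that $V$ has the stated form and that $F_t(x)=F_t(y)$. Taking the inner
product with $k$ we get $\langle x,k\rangle=\langle y,k\rangle$. So $V(x)=V(y)$,
and then $x=y$. The assertion about stationarity is immediate.

Conversely, let $V$ be a geodesic motion. We may assume that $V(p)\neq V(q)$ for
some $p,q$. Lemma \ref{walls} gives uncountably many sets $C_s$, with pairwise
distinct values $v_s$. We will show that one of them is contained in a plane.

First, suppose that $L+\R\,(v_{s'}-v_s)$ is dense in $\R^3$ for some $s\neq s'$.
By (\ref{free}), for $e$ in this dense set the connected set $C_{s'}+e$ misses
$C_s$. To meet two components of $\R^3\setminus C_s$ is an open condition on
$e$, so no translate of $C_{s'}$ does it. Let $\Omega$ be the component
containing $p$, and let $d=y'-y$ with $y,y'\in C_{s'}$. For $x\in\Omega$, the
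translate $C_{s'}+x-y$ contains $x$ and $x+d$. Hence
$\Omega+d\subset\Omega\cup C_s=\overline{\Omega}$. The same holds for $-d$, so
$\overline{\Omega}+d=\overline{\Omega}$. The translations preserving
$\overline{\Omega}$ form a closed subgroup of $\R^3$, which is proper because
$q\notin\overline{\Omega}$. Its identity component is a proper linear subspace,
and it contains $C_{s'}-y$. Thus $C_{s'}$ lies in a plane.

If the first case does not occur, then by Kronecker's theorem each difference
$v_{s'}-v_s$ is orthogonal to a nonzero vector of $L^*$. Since $L^*$ is
countable, there are a nonzero $m\in L^*$ and an uncountable set $J$ of indices
on which $\langle v_s,m\rangle$ is constant. We call $\langle x,m\rangle$ the
height of $x$. Suppose that no $C_s$ with $s\in J$ lies in a plane. Then the
heights of the points of each of them fill a nontrivial interval. Replacing $J$
by an uncountable subset, we may assume that all these intervals contain a fixed
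open interval $I$.

Fix $s\in J$. The points $v_{s'}$ with $s'\in J$ lie on a circle, so the lines
$\R\,(v_{s'}-v_s)$ with $s'\neq s$ are pairwise distinct. We can therefore find
$s_1,s_2\in J$ such that the vectors $u_i=v_{s_i}-v_s$ are linearly independent
and neither is parallel to a nonzero vector of the plane lattice
$L_0=L\cap m^{\perp}$. Given $h\in I$, let $P_h$ be the plane of height $h$ and
choose $y_i\in C_{s_i}\cap P_h$. The set
\[
(y_1+L_0+\R u_1)\cup(y_2+L_0+\R u_2)
\]
is connected and dense in $P_h$, and it misses $C_s$ by (\ref{free}). Hence
$P_h\setminus C_s$ is nonempty and connected. The component of
$\R^3\setminus C_s$ which contains it is open, so it is a locally constant
function of $h$. Thus the open slab of heights in $I$ meets only one component
of $\R^3\setminus C_s$. But this slab contains a point of $C_s$, which lies in
the boundary of two components. This is a contradiction.

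So, in both cases, some $C_s$ is contained in a plane. Since it is closed and
separates $\R^3$, it is the whole plane. Let $k$ be a normal vector. A particle
whose velocity $w$ satisfies $\langle w-v_s,k\rangle\neq0$ would collide with a
particle of $C_s$. Therefore $\langle V,k\rangle$ is constant. It follows that
the component of $V$ orthogonal to $k$ has constant length, which is not zero
because $V$ is not constant. After normalization, this component restricts to a
geodesic motion of each plane orthogonal to $k$. Every continuous geodesic
motion of the Euclidean plane is constant \cite[Theorem 1.3]{ABMZ}, and so
$V(x)$ depends only on $\langle x,k\rangle$.

Finally, $V$ is invariant under $L+k^{\perp}$ and it is not constant. So this
group is not dense in $\R^3$, which means that a nonzero multiple of $k$ belongs
to $L^*$.
\end{proof}

\end{document}
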